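\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\overline\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\psum}{\sideset{}{'}\sum}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Compactness of the weighted $\dbar$-Neumann operator]
{A short proof of a necessary condition for compactness of the weighted
$\dbar$-Neumann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger and Haslinger showed that if the $\dbar$-Neumann operator of a smooth
plurisubharmonic weight $\varphi$ on $\C^n$ is compact, then
$\int_{B_1(z)}(\Delta\varphi)^2\to\infty$ as $z\to\infty$. Their proof rests on
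Iwatsuka's theorem on magnetic Schr\"odinger operators. We give a direct proof
with one explicit test form per ball, using only the sub-mean value inequality,
Jensen's inequality and an integration by parts. It also shows that the square
can be dropped. In addition we reprove their results on decoupled weights, one
of which needs a further hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $C^2$ function $\varphi\colon\C^n\to\mathbb R$ determines a weighted
Dolbeault complex
\[
0\to L^2_{0,0}(\C^n,e^{-\varphi})\xrightarrow{\dbar}
L^2_{0,1}(\C^n,e^{-\varphi})\xrightarrow{\dbar}\cdots\xrightarrow{\dbar}
L^2_{0,n}(\C^n,e^{-\varphi})\to0 .
\]
Here $\dbar$ has its maximal domain, and a form
$u=\sum'_{|J|=q}u_J\,d\bar z_J$ has the norm
$\|u\|_\varphi^2=\sum'_J\int|u_J|^2e^{-\varphi}d\lambda$. Primes indicate
increasing multiindices and $\lambda$ is Lebesgue measure. The \emph{complex
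Laplacian} $\square^\varphi_{0,q}=\dbar\,\dbar^*_\varphi+\dbar^*_\varphi\dbar$
is the self-adjoint operator of the closed quadratic form
\[
Q(u)=\|\dbar u\|_\varphi^2+\|\dbar^*_\varphi u\|_\varphi^2,\qquad
\dom Q=\dom\dbar\cap\dom\dbar^*_\varphi .
\]
Smooth forms of compact support are a core for $Q$. The \emph{$\dbar$-Neumann
operator} $N^\varphi_{0,q}$ is the inverse of $\square^\varphi_{0,q}$ on the
orthogonal complement of its kernel. A general reference is \cite{Has}.

We write $B_r(z)$ for open balls, and
\[
\partial_j=\frac{\partial}{\partial z_j},\qquad
\dbar_j=\frac{\partial}{\partial\bar z_j},\qquad
\delta_jf=e^{\varphi}\partial_j(e^{-\varphi}f),\qquad
M_\varphi=(\partial_j\dbar_k\varphi)_{j,k=1}^n .
\]
Thus $\tr M_\varphi=\frac14\Delta\varphi$. The formal adjoint of $\dbar_j$ is
$-\delta_j$, and $[\delta_j,\dbar_j]=\partial_j\dbar_j\varphi$. Integration by
parts therefore gives
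\begin{equation}\label{eq:comm}
\|\delta_jf\|_\varphi^2=\|\dbar_jf\|_\varphi^2
+\int(\partial_j\dbar_j\varphi)\,|f|^2e^{-\varphi}d\lambda
\end{equation}
for $f\in C_c^\infty(\C^n)$, and by mollification for $f\in C_c^1(\C^n)$. For
such $f$, the coefficients of $\dbar(f\,d\bar z_J)$ are $\pm\dbar_jf$ with
$j\notin J$, and those of $\dbar^*_\varphi(f\,d\bar z_J)$ are $\pm\delta_jf$
with $j\in J$. If $\varphi$ is plurisubharmonic, \eqref{eq:comm} then yields
\begin{equation}\label{eq:Q}
Q(f\,d\bar z_J)=\sum_{j\notin J}\|\dbar_jf\|_\varphi^2
+\sum_{j\in J}\|\delta_jf\|_\varphi^2\le\sum_{j=1}^n\|\delta_jf\|_\varphi^2 .
\end{equation}

\begin{rem}\label{rem:intro}
(i) Let $T\ge0$ be a self-adjoint operator with form $Q$ and compact resolvent
$R=(1+T)^{-1}$. Then $Q(u_k)\to\infty$ for every orthonormal sequence in
$\dom Q$. Indeed, $Ru_k\to0$, while $1\le(Ru_k,u_k)\,(1+Q(u_k))$ by the
Cauchy--Schwarz inequality.

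(ii) The operator $N^\varphi_{0,q}$ is compact when the sum of the $q$ smallest
eigenvalues of $M_\varphi(z)$ tends to $+\infty$, see \cite{Has}. If $n=1$ and
$\Delta\varphi\,d\lambda$ is a doubling measure, compactness of
$N^\varphi_{0,1}$ is equivalent to
$\int_{B_1(z)}\Delta\varphi\,d\lambda\to\infty$. This is due to Marzo and
Ortega-Cerd\`a \cite{MO}, and under a reverse H\"older condition to Haslinger
and Helffer \cite{HH}.
\end{rem}

\section{Overview of the results}

The main theorem of Berger and Haslinger \cite[Theorem 4.1]{BH} concerns smooth
plurisubharmonic weights. It says that if $\square^\varphi_{0,q}$ has compact
resolvent for some $1\le q\le n$, then
\begin{equation}\label{eq:L2}
\lim_{z\to\infty}\int_{B_1(z)}(\tr M_\varphi)^2\,d\lambda=+\infty .
\end{equation}
Their proof first moves compactness up the complex to degree $n$. It then
identifies $\square^\varphi_{0,n}$ with a magnetic Schr\"odinger operator, and
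finally applies a theorem of Iwatsuka \cite[Theorem 5.2]{Iw}, behind which lies
an $L^2$ estimate for a vector potential in terms of its magnetic field.
Berger's extension to manifolds \cite{Be18} takes the same route.

The proof in Section~\ref{sec:main} needs none of these three steps. It depends
only on \eqref{eq:Q} and Remark~\ref{rem:intro}(i), applies to $C^2$ weights,
and gives the stronger conclusion
\begin{equation}\label{eq:L1}
\lim_{z\to\infty}\int_{B_r(z)}\tr M_\varphi\,d\lambda=+\infty
\qquad\text{for every }r>0 .
\end{equation}
In \cite{BH} the first power is reached only under a reverse H\"older condition
or for decoupled doubling weights. We have not found \eqref{eq:L1} in the
literature without such a hypothesis.

The remaining sections are complements, and Section~\ref{sec:main} does not use
them. In Section~\ref{sec:forms} we check that the hypothesis may equally be
stated as compactness of $N^\varphi_{0,q}$. We also verify the identification
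with the Schr\"odinger operator, which is part of the statement of
\cite[Theorem 4.1]{BH}. In Section~\ref{sec:dec} we prove the theorem on
decoupled weights \cite[Theorem 5.1]{BH}, with a necessary correction to its
boundedness assertion.

\section{A necessary condition for compactness}\label{sec:main}

We look for a function $f$, supported in a given ball, for which the right side
of \eqref{eq:Q} is not too large. Its phase will be built from the ball average
$\psi$ of $\varphi$. The point is that the Hessian of $\psi$ is bounded
pointwise by the mass of $\Delta\varphi$, and that $\varphi\le\psi$.

\begin{lem}\label{lem:test}
Let $\varphi\in C^2(\C^n)$ be plurisubharmonic, let $a\in\C^n$ and $r>0$, and put
\[
m=\frac{r^2}{\lambda(B_r(a))}\int_{B_{2r}(a)}\tr M_\varphi\,d\lambda .
\]
There is a nonzero $f\in C^1_c(B_r(a))$ such that, with $C$ depending only on $n$,
\[
\sum_{j=1}^n\|\delta_jf\|_\varphi^2\le
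C\,r^{-2}(1+m)^2e^{Cm}\,\|f\|_\varphi^2 .
\]
\end{lem}

\begin{proof}
Replacing $\varphi(z)$ by $\varphi(a+rz)$, we may assume $a=0$ and $r=1$. Put
$B=B_1(0)$, and let $\psi(z)$ be the mean of $\varphi$ over $B_1(z)$. Then
$\psi\in C^2$, and $M_\psi(z)$ is the mean of $M_\varphi$ over $B_1(z)$. On $B$
this matrix is nonnegative with trace at most $m$, so $0\le M_\psi\le mI$
there. Hence $m|z|^2-\psi$ is subharmonic on $B$. The sub-mean value inequality,
applied to $\varphi$ at every point and to $m|z|^2-\psi$ at the origin, gives
\begin{equation}\label{eq:mean}
\varphi\le\psi,\qquad
\int_B(\psi-\varphi)\,d\lambda=\int_B(\psi-\psi(0))\,d\lambda\le m\,\lambda(B).
\end{equation}

Define the $C^1$ function
\[
F(z)=\frac{\psi(0)}2+\int_0^1\sum_kz_k\,(\partial_k\psi)(tz)\,dt .
\]
Then $2\operatorname{Re}F=\psi$ by the fundamental theorem of calculus. Also
\[
\dbar_jF(z)=\int_0^1t\sum_kz_k\,(\partial_k\dbar_j\psi)(tz)\,dt ,
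\]
so $|\dbar F|\le m$ on $B$. Fix a real $\chi\in C_c^\infty(B)$ with
$\int\chi^2d\lambda=1$, and set
\[
f=\chi\,e^{\varphi-\overline F},\qquad\text{so that}\qquad
\delta_jf=e^{\varphi-\overline F}\;\overline{\dbar_j\chi-\chi\,\dbar_jF}.
\]
Since $\varphi\le\psi$,
\[
\sum_j\|\delta_jf\|_\varphi^2
=\int_B|\dbar\chi-\chi\,\dbar F|^2e^{\varphi-\psi}d\lambda\le C(1+m)^2 .
\]
By Jensen's inequality for the probability measure $\chi^2d\lambda$, and by
\eqref{eq:mean},
\[
\|f\|_\varphi^2=\int_B\chi^2e^{\varphi-\psi}d\lambda
\ge\exp\Big(-\int_B\chi^2(\psi-\varphi)\,d\lambda\Big)\ge e^{-Cm}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Let $\varphi\in C^2(\C^n)$ be plurisubharmonic, and suppose that
$\square^\varphi_{0,q}$ has compact resolvent for some $1\le q\le n$. Then
\eqref{eq:L1} and \eqref{eq:L2} hold.
\end{thm}

\begin{proof}
If \eqref{eq:L1} fails for the radius $2r$, there are pairwise disjoint balls
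$B_{2r}(a_k)$, $k\in\mathbb N$, over which the integrals of $\tr M_\varphi$ are
bounded. Take $f_k\in C^1_c(B_r(a_k))$ from Lemma~\ref{lem:test}, normalized by
$\|f_k\|_\varphi=1$. The forms $f_k\,d\bar z_1\wedge\dots\wedge d\bar z_q$ are
orthonormal, and $Q$ is bounded on them by \eqref{eq:Q}. This contradicts
Remark~\ref{rem:intro}(i). So \eqref{eq:L1} holds, and \eqref{eq:L2} follows by
the Cauchy--Schwarz inequality.
\end{proof}

\begin{rem}
(i) The devices used above are classical. Testing on disjoint balls in a
suitable gauge is the principle of Iwatsuka's theorem \cite{Iw}, and
$\operatorname{Im}F$ is the radial gauge from the Poincar\'e lemma. For averaging
a weight over balls see Berndtsson and Ortega-Cerd\`a \cite{BOC}, and for the
passage to the dual weight $e^{\varphi}$ see Berndtsson \cite{Bn}. The
simplification comes from combining them. We need a gauge only for $\psi$,
where a pointwise bound is immediate, and the factor $e^{\varphi-\psi}$ then has
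the favourable sign.

(ii) Condition \eqref{eq:L1} is strictly stronger than \eqref{eq:L2}. Take a
nonzero $\rho\ge0$ in $C_c^\infty(B_1(0))$, put $\varepsilon_a=(4+|a|)^{-1}$, and
choose a smooth $\varphi$ on $\C$ with
\[
\Delta\varphi(z)=\sum_{a\in\mathbb Z+i\mathbb Z}
\varepsilon_a^{-2}\rho\big((z-a)/\varepsilon_a\big).
\]
Every unit disc contains one whole bump and meets a bounded number of them. So
\eqref{eq:L2} holds and \eqref{eq:L1} fails.
\end{rem}

\section{Equivalent forms of the hypothesis}\label{sec:forms}

For $q\ge1$ and $u$ smooth with compact support, the Kohn--Morrey--H\"ormander
formula \cite{Ho65,Has} reads
\begin{equation}\label{eq:KMH}
Q(u)=\psum_{|J|=q}\sum_j\|\dbar_ju_J\|_\varphi^2
+\psum_{|K|=q-1}\sum_{j,k}\int(\partial_j\dbar_k\varphi)\,
u_{jK}\overline{u_{kK}}\,e^{-\varphi}d\lambda .
\end{equation}
We combine it with a primitive of linear growth, as in the variants of Gromov's
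vanishing argument due to Cao and Xavier \cite{CX} and to Jost and Zuo \cite{JZ}.

\begin{prop}\label{prop:ker}
Let $\varphi\in C^2(\C^n)$ be plurisubharmonic and $1\le q\le n$. Then
$\ker\square^\varphi_{0,q}=0$. Consequently $N^\varphi_{0,q}$ is compact if and
only if $\square^\varphi_{0,q}$ has compact resolvent.
\end{prop}

\begin{proof}
By \eqref{eq:KMH} and density, $\sum'_J\sum_j\|\dbar_ju_J\|_\varphi^2\le Q(u)$ on
$\dom Q$. A form $u$ in the kernel thus has entire coefficients. Then
$v=\sum'_K\sum_k\bar z_ku_{kK}\,d\bar z_K$ satisfies $\dbar v=qu$ and
$|v|\le C|z||u|$. Let $\eta_R(z)=\eta(z/R)$, where $\eta\in C_c^\infty(\C^n)$
equals $1$ on $B_1(0)$. As $\dbar^*_\varphi u=0$,
\[
0=(\dbar(\eta_Rv),u)_\varphi=q\,(\eta_Ru,u)_\varphi+(\dbar\eta_R\wedge v,u)_\varphi .
\]
The last term is at most $C\int_{|z|\ge R}|u|^2e^{-\varphi}d\lambda$ in modulus.
Letting $R\to\infty$ gives $u=0$.
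\end{proof}

Theorem~\ref{thm:main} therefore applies whenever some $N^\varphi_{0,q}$ with
$q\ge1$ is compact. In particular it contains \cite[Theorem 3.1]{BH}, which
asserts that $\tr M_\varphi$ is then unbounded provided the weighted Bergman
space has infinite dimension.

Now write $z_j=x_j+iy_j$ and put
\[
X_j=\partial_{x_j}+\tfrac i2\varphi_{y_j},\qquad
Y_j=\partial_{y_j}-\tfrac i2\varphi_{x_j},\qquad V=2\tr M_\varphi .
\]
The Schr\"odinger operator of \cite{BH} is $H=-\sum_j(X_j^2+Y_j^2)+V$ on
$L^2(\mathbb R^{2n})$, realized by closing its quadratic form.

\begin{prop}
For plurisubharmonic $\varphi\in C^2(\C^n)$, the operators
$4\square^\varphi_{0,n}$ and $H$ are unitarily equivalent. So one has compact
resolvent exactly when the other does.
\end{prop}

\begin{proof}
Let $g\in C^1_c(\C^n)$ and $f=e^{\varphi/2}g$. Then
$2\delta_jf=e^{\varphi/2}(X_j-iY_j)g$ and $2\dbar_jf=e^{\varphi/2}(X_j+iY_j)g$.
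By \eqref{eq:Q}, \eqref{eq:comm} and the parallelogram law,
\[
4Q(f\,d\bar z_1\wedge\dots\wedge d\bar z_n)
=\int\Big(\sum_j\big(|X_jg|^2+|Y_jg|^2\big)+V|g|^2\Big)d\lambda .
\]
The unitary map $g\mapsto f$ preserves $C^1_c$, which is a core for both forms.
\end{proof}

\section{Decoupled weights}\label{sec:dec}

A weight is \emph{decoupled} if $\varphi(z)=\varphi_1(z_1)+\dots+\varphi_n(z_n)$.
Such weights are treated in \cite{BH} through the spectral theory of tensor
products of Hilbert complexes and the one-variable theory of \cite{MMO,MO}. Here
the obstructions to compactness come from test forms, and the positive
statements from a single lower bound.

A measure $\mu$ on $\C$ is \emph{doubling} if
$\mu(B_{2t}(z))\le D\mu(B_t(z))$ for some $D\ge1$ and all $z,t$. If $|z'-z|=2t$,
then $B_t(z')\subset B_{4t}(z)\setminus B_t(z)$ and $B_t(z)\subset B_{4t}(z')$.
Hence $\mu(B_{4t}(z))\ge(1+D^{-2})\mu(B_t(z))$, and by iteration
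\begin{equation}\label{eq:rev}
\mu(B_t(z))\le C(t/s)^\gamma\mu(B_s(z))\qquad(0<t\le s),
\end{equation}
with $C,\gamma>0$ depending only on $D$. In particular $\mu(\C)=\infty$ unless
$\mu=0$.

The next lemma is a version of the estimates in \cite{Ch,MMO,MO}. As in
\cite{MMO}, the weight is regularized by adding a bounded function.

\begin{lem}\label{lem:low}
Let $\phi\in C^2(\C)$ be subharmonic with $\mu=\Delta\phi\,d\lambda$ doubling.
There is $c=c(D)>0$ such that, for all $s>0$ and $f\in C^1_c(\C)$,
\[
\|e^{\phi}\partial_z(e^{-\phi}f)\|_\phi^2\ge\frac c{s^2}
\int\frac{\mu(B_s(z))}{1+\mu(B_s(z))}\,|f(z)|^2e^{-\phi(z)}d\lambda(z).
\]
\end{lem}

\begin{proof}
Put $m(z)=\mu(B_s(z))$ and $\nu=\mu/(1+m)$. Doubling gives
$D^{-1}m(z)\le m\le Dm(z)$ on $B_s(z)$. With \eqref{eq:rev} we get
\[
\nu(B_s(z))\ge\frac{m(z)}{D(1+m(z))},\qquad
\nu(B_t(z))\le C(t/s)^\gamma\quad(t\le s).
\]
Let $G(z)=\frac1{2\pi}\big(\log\frac s{|z|}-\frac12+\frac{|z|^2}{2s^2}\big)$ on
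$B_s(0)$, and $G=0$ elsewhere. Then $0\le G\le\frac1{2\pi}\log^+(s/|z|)$, and
$\Delta G$ is normalized area measure on $B_s(0)$ minus the point mass at $0$.
Since $\nu\le\mu$, the continuous function $b=G*\nu$ satisfies
\[
0\le b(z)\le\frac1{2\pi}\int_0^s\nu(B_t(z))\,\frac{dt}t\le C,\qquad
\Delta(\phi+b)(z)\ge\frac{\nu(B_s(z))}{\pi s^2},
\]
and its distributional Laplacian is continuous. By \eqref{eq:comm}, we have
$\int|\partial_zv|^2e^{w}d\lambda\ge\frac14\int(\Delta w)|v|^2e^{w}d\lambda$ for
all $v\in C^1_c(\C)$ and real $w\in C^2(\C)$. Mollifying $w$ extends this to
$w=\phi+b$. Take $v=e^{-\phi}f$ and use $e^\phi\le e^w\le Ce^\phi$.
\end{proof}

Let $A^2(\C^n,e^{-\varphi})=\ker\square^\varphi_{0,0}$ denote the space of entire
functions of finite norm.

\begin{thm}\label{thm:dec}
Let $n\ge2$ and let $\varphi$ be decoupled. Suppose that each
$\varphi_j\in C^2(\C)$ is subharmonic and that
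$\mu_j=\Delta\varphi_j\,d\lambda$ is nonzero and doubling. Then:
\begin{enumerate}
\item $A^2(\C^n,e^{-\varphi})$ is infinite dimensional;
\item $\square^\varphi_{0,q}$ is injective for $q\ge1$;
\item the operators $N^\varphi_{0,0},\dots,N^\varphi_{0,n}$ are all bounded if
and only if $\inf_\zeta\mu_j(B_1(\zeta))>0$ for every $j$;
\item none of $N^\varphi_{0,0},\dots,N^\varphi_{0,n-1}$ is compact;
\item $N^\varphi_{0,n}$ is compact if and only if
$\int_{B_1(z)}\tr M_\varphi\,d\lambda\to\infty$ as $z\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By taking products, it suffices to treat each $A^2(\C,e^{-\varphi_j})$. This
case is known \cite{RS}, and we include the standard argument. For continuous
subharmonic $w$ on $\C$ there is an entire $h\not\equiv0$ with
$\int|h|^2e^{-w}(1+|z|^2)^{-3}d\lambda<\infty$, by \cite[Theorem 4.4.4]{Ho90}.
Given $k$, use $\mu_j(\C)=\infty$ to choose $\sigma\in C_c(\C)$ with
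$0\le\sigma\le\Delta\varphi_j$ and $\int\sigma\,d\lambda=4\pi(k+3)$. The potential
$p=\frac1{2\pi}\log|\cdot|*\sigma$ has $e^p\asymp(1+|z|^2)^{k+3}$. Taking
$w=\varphi_j-p$, we find that $h,zh,\dots,z^kh\in A^2(\C,e^{-\varphi_j})$.

(ii) This is Proposition~\ref{prop:ker}.

Two observations prepare the rest. First, split the variables into two groups,
the first containing all $z_j$ with $j\in J$. Let $g\in C^1_c$ be a function of
the first group and $h$ an entire function of the second, of weighted norm $1$.
Cutting off in the second group and using \eqref{eq:Q}, we see that
\begin{equation}\label{eq:prod}
gh\,d\bar z_J\in\dom Q,\qquad Q(gh\,d\bar z_J)=Q(g\,d\bar z_J),
\end{equation}
where the last expression is formed in the first group of variables.

Second, $M_\varphi$ is diagonal. For $q\ge1$, \eqref{eq:KMH} and \eqref{eq:comm}
thus give $Q(u)\ge\sum'_J\sum_{j\in J}\|\delta_ju_J\|_\varphi^2$ for smooth $u$ of
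compact support. By Lemma~\ref{lem:low}, Fubini's theorem and density,
\begin{equation}\label{eq:low}
Q(u)\ge\frac c{s^2}\psum_{|J|=q}\sum_{j\in J}\int
\frac{\mu_j(B_s(z_j))}{1+\mu_j(B_s(z_j))}\,|u_J|^2e^{-\varphi}d\lambda
\qquad(u\in\dom Q,\ s>0).
\end{equation}

(iii) If all the infima are positive, \eqref{eq:low} with $s=1$ gives
$Q(u)\ge c'\|u\|_\varphi^2$ in every degree $q\ge1$. For
$f\in\dom\square^\varphi_{0,0}$, the choice $u=\dbar f$ gives
$\|\square^\varphi_{0,0}f\|_\varphi^2\ge c'(\square^\varphi_{0,0}f,f)_\varphi$. So
in each degree the spectrum misses $(0,c')$.

Conversely, suppose that the infimum vanishes for $j=1$, say. By doubling, for
every $r$ there is a $\zeta$ with $\mu_1(B_{2r}(\zeta))\le1$. Lemma~\ref{lem:test}
in one variable, with (i) and \eqref{eq:prod}, gives a nonzero form
$u=g(z_1)h(z_2,\dots,z_n)\,d\bar z_1$ with $Q(u)\le Cr^{-2}\|u\|_\varphi^2$. As
$r$ is arbitrary, (ii) shows that $N^\varphi_{0,1}$ is unbounded.

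(iv) Let $q\le n-1$ and $J=(1,\dots,q)$. Take a nonzero
$g_0\in C_c^\infty(\C^{n-1})$ and put $g=\delta_1g_0$. Then $g\ne0$, because
$e^{-\varphi_1}g_0$ cannot be antiholomorphic in $z_1$. Normalize $g$, and let
$(h_k)$ be an orthonormal sequence in $A^2(\C,e^{-\varphi_n})$. The forms
$g(z_1,\dots,z_{n-1})h_k(z_n)\,d\bar z_J$ are orthonormal, and $Q$ is constant on
them by \eqref{eq:prod}. They are orthogonal to $\ker\square^\varphi_{0,q}$, by
(ii) if $q\ge1$ and by an integration by parts in $z_1$ if $q=0$. Now apply
Remark~\ref{rem:intro}(i) to the restriction of $\square^\varphi_{0,q}$ to the
orthogonal complement of its kernel.

(v) Necessity follows from Theorem~\ref{thm:main} and
Proposition~\ref{prop:ker}. For sufficiency, note that
\[
\int_{B_1(z)}\tr M_\varphi\,d\lambda\le\frac{\pi^{n-1}}4\sum_j\mu_j(B_1(z_j)).
\]
Letting $z\to\infty$ along the $j$th axis gives $\mu_j(B_1(\zeta))\to\infty$. By
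doubling, $\mu_j(B_s(\zeta))\to\infty$ for every $s>0$. Hence \eqref{eq:low} with
$q=n$ provides, for every $s$, an $R$ such that
\[
\int_{|z|>R}|u|^2e^{-\varphi}d\lambda\le\frac{2s^2}c\,Q(u)\qquad(u\in\dom Q).
\]
By \eqref{eq:comm} and \eqref{eq:Q}, $Q(u)+\|u\|_\varphi^2$ also controls the
$W^{1,2}$ norm of $u$ on each ball. Since $s$ is arbitrary, Rellich's theorem
shows that $\dom Q$ embeds compactly in $L^2_{0,n}(\C^n,e^{-\varphi})$. Thus
$\square^\varphi_{0,n}$ has compact resolvent, and $N^\varphi_{0,n}$ is compact.
\end{proof}

\begin{rem}
Parts (i), (ii), (iv) and (v) agree with \cite[Theorem 5.1]{BH}. Part (iii) of
that theorem asserts boundedness with no condition on the infima, but the
condition cannot be omitted. For $\varphi_j(\zeta)=(1+|\zeta|^2)^{1/2}$ we have
$\Delta\varphi_j\asymp(1+|\zeta|)^{-1}$, and so
$\mu_j(B_r(\zeta))\asymp r^2/(1+|\zeta|+r)$. These measures are doubling and the
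infima vanish. By the proof of (iii), $N^\varphi_{0,1}$ is unbounded.
\end{rem}

\end{document}
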